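\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Rr}{{\mathbb{R}}}
\newcommand{\Tt}{{\mathbb{T}}}
\newcommand{\Mm}{{\mathcal{M}}}
\newcommand{\Mn}{{\mathcal{N}}}
\newcommand{\cqd}{\hfill $\blacksquare$\medskip}
\newcommand{\Pf}{{\noindent \sc Proof. \ }}

\newtheorem{teo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{pro}{Proposition}
\newtheorem{cor}{Corollary}

\begin{document}
\title{A Direct Construction of Stochastic Mather measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Gomes's theorem on the existence, the action and
the structure of stochastic Mather measures. The Hamiltonian is made constant
for large momenta, and the cell problem is then solved by a single fixed
point argument for the Poisson equation. No discounted problem, dynamic
programming or minimax theorem is needed. Existence and duality are obtained
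for every Tonelli Lagrangian. The statements about smooth solutions rest, in
the original paper, on a quoted Lipschitz bound. We prove them whenever such
a bound holds, derive the bound under a condition on a single sphere of
momenta, and show by an example that without it they are false.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note gives a short proof of the main theorem of stochastic Aubry-Mather
theory. In Ma\~n\'e's formulation \cite{Mane}, Mather's problem \cite{Mather}
asks for the least value of the action $\int L\,d\mu$ among probability
measures on $\Tt^n\times\Rr^n$ that annihilate all functions
$v\cdot D\varphi(x)$. Gomes \cite{Gomes} added a diffusion term to this
constraint, which becomes
\begin{equation}
\label{hol}
\int \big(a\Delta\varphi+v\cdot D\varphi\big)\,d\mu=0
\quad\text{for all }\varphi\in C^2(\Tt^n),\qquad a=\frac{\sigma^2}{2}.
\end{equation}
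He showed that a minimizer exists, that its action is the value of an ergodic
control problem, and that both are determined by the cell problem
\begin{equation}
\label{cell}
-a\Delta u+H(Du,x)=c\qquad\text{on }\Tt^n.
\end{equation}

The theorem is stated in section \ref{s2}. Our proof rests on two remarks.
The first (section \ref{s3}) is that (\ref{cell}) is solved at once when $H$
is constant for large $|p|$, and that Bernstein's gradient estimate is
automatic where $H$ is a large constant. So the estimate needs a hypothesis
on only one sphere $|p|=R$. The minimizing measure is read off from the
solution (section \ref{s4}). The second remark (section \ref{s5}) is that
\emph{every} Hamiltonian satisfies the hypothesis once a steep function of
$|p|$, vanishing on as large a ball as we please, has been added to it. This
takes the place of the duality theorem. Section \ref{s6} recovers the
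classical case $\sigma=0$. Section \ref{s7}, which is not part of the proof,
shows that (\ref{cell}) need not have a smooth solution.

The argument in \cite{Gomes} combines Fenchel-Rockafellar duality in a
weighted space of measures, a compactness lemma from \cite{Mane}, the theory
of discounted control problems \cite{FS}, regularity for nonlinear elliptic
equations, and an energy estimate for the projected measure. Uniqueness of the
minimizer is discussed in \cite{ISM} and \cite{TZ}. Two later approaches also
cover degenerate diffusions, which we do not consider. Mitake and Tran
\cite{MT} use the adjoint of the discounted equation, assuming
$|D_xH|\leq C(1+H)$, and Ishii, Mitake and Tran \cite{IMT} use a minimax
theorem. All three routes reach (\ref{cell}) through discounted equations,
which have to be solved, estimated uniformly and passed to the limit. That
stage is absent here, and so is the duality or minimax theorem.

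Several of our ingredients are borrowed. Truncating a nonlinearity in order to
apply a fixed point theorem is an old device, and Schauder's theorem is
applied to a time-discrete cell problem in \cite{DIIS}. The Bernstein
computation is the usual one \cite{Lions}. Ley and Nguyen \cite{LN} add a
coercive term independent of $x$ in their approximation of a parabolic
problem, and use a condition on one sphere to bound oscillations. Identity
(\ref{gap}) and the use of Hopf's barrier in lemma \ref{hopf} are as in
\cite{Gomes}, and lemma \ref{lin} is familiar from homogenization \cite{BLP}.
What we add is the way the two remarks above shorten the proof, and the
example.

\section{Stochastic Mather measures}
\label{s2}

In this section we fix notation and state the theorem. The Lagrangian
$L(x,v)$ is smooth on $\Tt^n\times\Rr^n$, strictly convex
($D^2_{vv}L>0$) and superlinear in $v$. Equivalently,
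$$
H(p,x)=\sup_v\big(-p\cdot v-L(x,v)\big)
$$
has these properties in $p$. We have
$L(x,v)=\sup_p(-p\cdot v-H(p,x))$, and $L+p\cdot v+H\geq 0$ with equality
exactly when $v=-D_pH(p,x)$. Put
$$
h=\max_x H(0,x),\qquad
H^\star=\inf_{\varphi\in C^2(\Tt^n)}\max_x
\big(-a\Delta\varphi+H(D\varphi,x)\big).
$$

Measures on $\Tt^n\times\Rr^n$ are probability measures with
$\int|v|\,d\mu<\infty$, and convergence is tested on continuous functions that
are $O(1+|v|)$. Those satisfying (\ref{hol}) form a closed set $\Mn_0$. A
minimizer of the action in $\Mn_0$ is a \emph{stochastic Mather measure}.

A bounded progressively measurable control $v(t)$ drives the diffusion
$dx=v\,dt+\sigma\,dW$, which has occupation measures
$$
\int\phi\,d\mu_T=\frac1T\,E\int_0^T\phi(x(t),v(t))\,dt.
$$
We write $\Mm_0$ for the closure of the set of all limit points of such
families as $T\to\infty$. Dividing Dynkin's formula
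\begin{equation}
\label{dyn}
E\varphi(x(T))-\varphi(x(0))
=E\int_0^T\big(a\Delta\varphi+v\cdot D\varphi\big)\,dt
\end{equation}
by $T$ shows that $\Mm_0\subset\Mn_0$. Neither set depends on $L$.

For $\mu\in\Mn_0$ and $\varphi\in C^2(\Tt^n)$, condition (\ref{hol}) gives
\begin{multline}
\label{gap}
\int L\,d\mu+\int\big(-a\Delta\varphi+H(D\varphi,x)\big)\,d\mu\\
=\int\big(L+v\cdot D\varphi+H(D\varphi,x)\big)\,d\mu\geq0.
\end{multline}
Therefore
\begin{equation}
\label{weak}
\int L\,d\mu\geq-H^\star\qquad\text{for all }\mu\in\Mn_0.
\end{equation}
The choice $\mu=dx\otimes\delta_0$ shows that $H^\star$ is finite.

The following statement collects Theorems 1, 2, 4--9 and Corollary 1 of
\cite{Gomes}, numbered as in the arXiv version. Viscosity solutions are
always continuous and periodic.

\begin{teo}
\label{main}
\begin{itemize}
\item[(a)] For every $\sigma\geq0$ the two minima below are attained, and
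$$
\min_{\mu\in\Mm_0}\int L\,d\mu=\min_{\mu\in\Mn_0}\int L\,d\mu=-H^\star.
$$
\item[(b)] Let $\sigma>0$, and suppose that (\ref{cell}) has a Lipschitz
viscosity solution for some $c$. Then $H^\star$ is the only constant for which
(\ref{cell}) has a viscosity solution. The solution $u$ is smooth, and unique
up to an additive constant. There is exactly one stochastic Mather measure. It
is carried by the graph of $b(x)=-D_pH(Du(x),x)$, it is the limit of the
occupation measures of the feedback $v=b(x)$, and its projection on $\Tt^n$
has a smooth density $\theta$ solving
\begin{equation}
\label{fp}
a\Delta\theta-\operatorname{div}(\theta b)=0.
\end{equation}
\item[(c)] For $\sigma=0$, equation (\ref{cell}) has a viscosity solution if
and only if $c=H^\star$.
\end{itemize}
\end{teo}

The hypothesis in (b) is not listed in \cite{Gomes}, but it is used there. The
proof of Theorem 5 quotes from \cite{FS} a uniform Lipschitz bound for the
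discounted value functions, and their normalized limit is a Lipschitz
viscosity solution. The hypothesis cannot be weakened, since the conclusion
implies it, and it cannot be omitted, by section \ref{s7}. Theorem \ref{ex}
below proves it under the customary structure conditions, and for every $L$
when $\sigma$ is small. When it fails we assert only (a).

\section{The Cell Problem}
\label{s3}

Here and in the next two sections $\sigma>0$. We first solve the cell problem
for bounded Hamiltonians, and then return to $H$. Two textbook facts
\cite{GT} are used. One is Schauder's theorem: a continuous map of a Banach
space into a compact subset of itself has a fixed point. The other is that
$\Delta^{-1}$, acting on periodic functions of mean zero, is bounded from
$C^0$ to $C^{1,1/2}$ and from $C^{k,1/2}$ to $C^{k+2,1/2}$.

\begin{lem}
\label{fix}
If $F(p,x)$ is smooth and bounded, there are $u\in C^\infty(\Tt^n)$ and
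$c\in\Rr$ such that
\begin{equation}
\label{F}
-a\Delta u+F(Du,x)=c.
\end{equation}
\end{lem}
\Pf
The map
$$
u\mapsto(a\Delta)^{-1}\Big(F(Du,x)-\int_{\Tt^n}F(Du,y)\,dy\Big)
$$
is continuous on $C^1(\Tt^n)$. Its whole range is bounded in $C^{1,1/2}$,
hence precompact in $C^1$. So it has a fixed point. This solves (\ref{F}), and
$u\in C^{k+1,1/2}$ implies $u\in C^{k+2,1/2}$ for each $k\geq0$.
\cqd

\begin{teo}
\label{ex}
Suppose there is one radius $R>0$ such that
\begin{equation}
\label{B}
H>h\quad\text{and}\quad(H-h)^2+na\,p\cdot D_xH>0
\end{equation}
for $|p|=R$ and all $x$. Then, for some $c$, equation (\ref{cell}) has a
smooth solution with $|Du|<R$.
\end{teo}
\Pf
By continuity (\ref{B}) holds on a shell $R\leq|p|\leq R'$ with $R'>R$. Let
$M$ be the maximum of $H$ there. Take a smooth cutoff $0\leq\chi(p)\leq1$,
equal to $1$ for $|p|\leq R$ and to $0$ for $|p|\geq R'$, and set
$$
F=\chi H+(1-\chi)M.
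$$
On the shell $F\geq H$ and $D_xF=\chi D_xH$, and beyond it $F=M>h$. Thus
(\ref{B}) holds with $F$ in place of $H$ for \emph{all} $|p|\geq R$.

Let $u,c$ be given by lemma \ref{fix}. Evaluating (\ref{F}) at a minimum of
$u$ gives $c\leq h$. At a maximum of $|Du|$ we have $D^2u\,Du=0$, and so
$$
0\geq\frac a2\Delta|Du|^2=a|D^2u|^2+Du\cdot D_xF
\geq\frac{(F-c)^2}{na}+Du\cdot D_xF,
$$
by (\ref{F}) and the inequality $(\Delta u)^2\leq n|D^2u|^2$. This is
impossible if $|Du|\geq R$ at that point. Hence $|Du|<R$ everywhere, and
$F(Du,x)=H(Du,x)$.
\cqd

Since $H$ is superlinear, (\ref{B}) holds for large $R$ if
$|D_xH|\leq C(1+|H|)$, or more generally if $|p||D_xH|=o(H^2)$. For an
arbitrary $H$, fix $R$ with $H>h$ on $|p|=R$. Then (\ref{B}) holds for all
small $\sigma$.

Uniqueness only requires comparison with a smooth solution, for which the
definition of viscosity solution is enough.

\begin{lem}
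\label{hopf}
Let $F$ be smooth, not necessarily bounded. Let $u$ be a smooth solution of
(\ref{F}), and $w$ a viscosity solution with $c'$ in place of $c$. Then $c=c'$
and $w-u$ is constant.
\end{lem}
\Pf
Using $u$ as a test function at a maximum and at a minimum of $z=w-u$ gives
$c\leq c'$ and $c\geq c'$. Suppose $z$ is not constant. Regard it as a
function on $\Rr^n$, and choose the origin and $\delta>0$ so that
$z\leq\max z-\delta$ for $|x|\leq\delta$. Let $K$ bound $|D_pF|$ for
$|p|\leq\max|Du|+1$. For large $\lambda$, the function
$\psi=e^{-\lambda|x|^2}$ satisfies
$$
a\Delta\psi-K|D\psi|=2\lambda\psi\,\big(2a\lambda|x|^2-na-K|x|\big)>0
\quad\text{for }|x|\geq\delta.
$$
Take $0<\epsilon<\delta$ with $\epsilon|D\psi|\leq1$. Since $\psi$ is positive
and tends to zero at infinity, $z+\epsilon\psi$ attains a maximum greater than
$\max z$, necessarily at a point with $|x|>\delta$. There the test function
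$u-\epsilon\psi$ gives
$$
\epsilon a\Delta\psi\leq F(Du,x)-F(Du-\epsilon D\psi,x)\leq\epsilon K|D\psi|,
$$
a contradiction.
\cqd

\begin{cor}
\label{reg}
A Lipschitz viscosity solution $w$ of (\ref{cell}) is smooth. If one exists,
every viscosity solution has the same constant $c$ and differs from $w$ by a
constant.
\end{cor}
\Pf
A test function touching $w$ has gradient of norm at most
$\operatorname{Lip}w$ at the point of contact. So $w$ is a viscosity solution
of (\ref{F}) for any smooth bounded $F$ equal to $H$ on
$|p|\leq\operatorname{Lip}w$. By lemmas \ref{fix} and \ref{hopf}, $w$ is
smooth. Now apply lemma \ref{hopf} with $F=H$.
\cqd

\section{Properties of the minimizing measure}
\label{s4}

In this section we prove theorem \ref{main}(b). For a smooth vector field $b$
on $\Tt^n$ let $A=a\Delta+b\cdot D$. We use the Fredholm alternative: the
kernels of $A$ and of its adjoint $A^*$ in $C^\infty(\Tt^n)$ have the same
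dimension, and a smooth $f$ equals $A\varphi$ for some smooth $\varphi$ if and
only if it is orthogonal to $\ker A^*$.

\begin{lem}
\label{lin}
Equation (\ref{fp}) is solved by a smooth probability density $\theta$, and
every smooth $f$ can be written as
\begin{equation}
\label{dec}
f=\int f\theta\,dx+A\varphi,\qquad\varphi\in C^\infty(\Tt^n).
\end{equation}
\end{lem}
\Pf
By lemma \ref{hopf} with $F=-b\cdot p$ and $u=0$, the kernel of $A$ consists
of the constants. So the solutions of (\ref{fp}) are the multiples of one
function $\theta\not\equiv0$. If $\theta$ changed sign it would be orthogonal
to some smooth $f>0$. Then $f=A\varphi$, which is impossible at a maximum of
$\varphi$. We may thus normalize $\theta$ to be a probability density, and
$f-\int f\theta\,dx$ is then orthogonal to $\theta$.
\cqd

{\noindent\sc Proof of theorem \ref{main}}(b). \
Corollary \ref{reg} gives the smoothness and uniqueness of $u$ and the
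uniqueness of $c$. Let $b=-D_pH(Du,x)$, and let $\mu^\star$ be the image of
$\theta\,dx$ under $x\mapsto(x,b(x))$. By (\ref{fp}), $\mu^\star\in\Mn_0$.

Take $\varphi=u$ in (\ref{gap}). Every $\mu\in\Mn_0$ then has
$\int L\,d\mu\geq-c$, with equality exactly when $\mu$ is carried by the graph
of $b$. For such a $\mu$, integrating (\ref{dec}) and using (\ref{hol}) gives
$\int f\,d\mu=\int f\theta\,dx$, that is, $\mu=\mu^\star$. So $\mu^\star$ is
the only minimizer, and its action is $-c$. Now (\ref{weak}) gives
$c\leq H^\star$, while $\varphi=u$ in the definition of $H^\star$ gives
$H^\star\leq c$.

Finally, for $dx=b(x)\,dt+\sigma\,dW$, formulas (\ref{dec}) and (\ref{dyn})
give
$$
\frac1T\,E\int_0^Tf(x(t))\,dt=\int f\theta\,dx+O(1/T)
$$
for each smooth $f$. Hence $\mu_T\to\mu^\star$. In particular
$\mu^\star\in\Mm_0$, which also proves (a) under the hypothesis of (b).
\cqd

\section{Equivalence of the weak, strong and dual problems}
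\label{s5}

We now prove theorem \ref{main}(a) for $\sigma>0$ and an arbitrary $L$. In
view of (\ref{weak}) and the inclusion $\Mm_0\subset\Mn_0$, the following
suffices.

\begin{pro}
\label{gen}
Some $\mu\in\Mm_0$ satisfies $\int L\,d\mu\leq-H^\star$.
\end{pro}
\Pf
Let $\beta\geq0$ be a smooth convex function on $\Rr$ that vanishes exactly on
$(-\infty,0]$. For $k=1,2,\dots$ set
$$
H_k=H+m_k\,\beta(|p|-k),\qquad m_k>0.
$$
This Hamiltonian is smooth, strictly convex and superlinear. Neither
$D_xH_k$ nor $H_k(0,x)$ depends on $m_k$, so for large $m_k$ it satisfies
(\ref{B}) with $R=k+1$. Let $L_k$ be its Lagrangian. Theorem \ref{ex} and
section \ref{s4} give a compactly supported $\mu_k\in\Mm_0$ with
$$
\int L_k\,d\mu_k=-H_k^\star\leq-H^\star,
$$
where the inequality holds because $H_k\geq H$.

The continuous functions
$\ell_j(x,v)=\max_{|p|\leq j}\big(-p\cdot v-H(p,x)\big)$ increase to $L$.
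They satisfy $\ell_j\geq-h$, and $\ell_j-j|v|$ is bounded for each $j$. For
$k\geq j$ we have $\ell_j\leq L_k$, and therefore
\begin{equation}
\label{lj}
\int\ell_j\,d\mu_k\leq-H^\star.
\end{equation}
Choose $\rho_j$ so that $\ell_j+h\geq j|v|/2$ for $|v|\geq\rho_j$. Then
$$
\int_{|v|\geq\rho_j}|v|\,d\mu_k\leq\frac{2(h-H^\star)}{j}\qquad(k\geq j).
$$
Thus $|v|$ is uniformly integrable with respect to the $\mu_k$, and a
subsequence converges to some $\mu\in\Mm_0$. In (\ref{lj}) let $k\to\infty$,
and then let $j\to\infty$ by monotone convergence.
\cqd

In \cite{Gomes} one chooses a weight $\gamma(|v|)$ with $|v|=o(\gamma)$ and
$\gamma=o(L)$, and tests convergence on functions that are $o(\gamma)$. By de
la Vall\'ee Poussin's criterion $\gamma$ can be chosen with
$\sup_k\int\gamma\,d\mu_k<\infty$, and our subsequence then converges in that
sense too. In sections \ref{s4} and \ref{s6} the converging measures live on a
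fixed compact set, so the weight plays no role.

\section{The limit $\sigma\rightarrow0$}
\label{s6}

It remains to treat $\sigma=0$. This case is classical \cite{LPV},
\cite{Mane}, \cite{CIPP}, and we deduce it for completeness. In this section
$H^\star$ and $\Mm_0$ refer to $\sigma=0$.

\medskip
{\noindent\sc Proof of theorem \ref{main}}(c). \
For small $\sigma>0$, theorem \ref{ex} gives smooth solutions $u_\sigma$ with
$u_\sigma(0)=0$ and $|Du_\sigma|<R$, where $R$ is fixed. Their constants
$c_\sigma=\int H(Du_\sigma,x)\,dx$ are bounded. Along a subsequence
$c_\sigma$ converges and $u_\sigma$ converges uniformly, and the limit is a
viscosity solution for $\sigma=0$.

Let $w$ be any viscosity solution of $H(Dw,x)=c$. We argue as in \cite{Gomes}.
For $\varphi\in C^2$ we have $H(D\varphi,x)\geq c$ at a minimum of
$w-\varphi$, so $H^\star\geq c$. By coercivity $w$ is Lipschitz and solves the
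equation almost everywhere. By Jensen's inequality its mollifications satisfy
$H(Dw_\epsilon,x)\leq c+C\epsilon$, so $H^\star\leq c$.
\cqd

{\noindent\sc Proof of theorem \ref{main}}(a) {\sc for} $\sigma=0$. \
Along the subsequence above, $c_\sigma\to H^\star$. Let $x(t)$ be the
diffusion with drift $b_\sigma=-D_pH(Du_\sigma,x)$, which is bounded uniformly
in $\sigma$. The curve $\xi=x-\sigma W$ has $\dot\xi=b_\sigma(x)$ and
$E|\xi-x|\leq\sigma\sqrt{nt}$. Since
$L(x,b_\sigma)=-c_\sigma-a\Delta u_\sigma-b_\sigma\cdot Du_\sigma$, formula
(\ref{dyn}) gives
$$
E\int_0^TL(\xi,\dot\xi)\,dt\leq-c_\sigma T+C+C\sigma T^{3/2}.
$$
Take $T=\sigma^{-2/3}$ and pick one sample path obeying this bound. Close it
up in $\Tt^n$ by a shortest segment run in unit time, and repeat it
periodically. This bounded deterministic control yields an element of $\Mm_0$
with action at most $-c_\sigma+O(1/T)$, supported in a compact set independent
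of $\sigma$. A limit point as $\sigma\to0$ lies in $\Mm_0$ and has action at
most $-H^\star$. Together with (\ref{weak}) this proves (a).
\cqd

\section{An Example}
\label{s7}

In this last section we show that the hypothesis of theorem \ref{main}(b) does
not follow from smoothness, strict convexity and superlinearity. Thus the
$C^2$ assertion of \cite[Theorem 5]{Gomes} needs it as an assumption.

\begin{pro}
Let $n=3$ and $\sigma>0$. There is a smooth Hamiltonian, uniformly convex in
$p$, for which (\ref{cell}) has a viscosity solution with $c=0$ but has no
Lipschitz viscosity solution for any $c$.
\end{pro}
\Pf
Dividing the equation by $a$, we may assume $a=1$. Near the origin write
$x=(t,y)\in\Rr\times\Rr^2$ and set
$$
r=(t^4+|y|^2)^{1/4},\qquad u=2r-t\log r,\qquad u(0)=0.
$$
Extend $u$ to a continuous function on $\Tt^3$ that is smooth away from the
origin. Note that $|t|\leq r$ and $|y|\leq r^2$. With $s=t^4/r^4$ one computes
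$$
r_t=\frac{t^3}{r^3},\qquad D_yr=\frac{y}{2r^3},\qquad
\Delta_yr=\frac{1+3s}{4r^3},\qquad\Delta_y\log r=\frac{s}{r^4}.
$$
Hence, near the origin,
$$
u_t=-\log r+O(1),\qquad|u_{tt}|+|D_yu|=O(1/r),\qquad
\Delta_yu\geq\frac1{2r^3}.
$$
So $f=\Delta u-\frac12|Du|^2$ is positive on $U\setminus\{0\}$ for some
neighborhood $U$ of the origin. Let $0\leq\chi(x)\leq1$ be a smooth cutoff
supported in $U$ and equal to $1$ near the origin. Put
$g=\chi f\,e^{-u_t^2}\geq0$. Each derivative of $g$ is
$O(r^{-N}e^{-(\log r)^2/2})$ for some $N$, and so tends to zero at the origin.
Thus $g$, with $g(0)=0$, is smooth on $\Tt^3$. The Hamiltonian
$$
H(p,x)=\tfrac12|p|^2+g(x)\,e^{p_1^2}+(1-\chi(x))f(x)
$$
is smooth and has $D^2_{pp}H\geq I$. Away from the origin
$$
H(Du,x)=\tfrac12|Du|^2+f=\Delta u.
$$
At the origin, $u(t,0)/t\to+\infty$ as $t\to0$ from either side, so no smooth
function touches $u$ there from above or from below. Therefore $u$ is a
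viscosity solution with $c=0$, and it is not Lipschitz. If a Lipschitz
viscosity solution existed, corollary \ref{reg} would make $u$ smooth.
\cqd

\end{document}
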